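\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Multiplicative characterizations of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real Banach spaces in which each vector of norm one is the identity element of some bilinear product of norm one. We show that every such space is a Hilbert space. This confirms a conjecture from the 2002 survey of J. Becerra Guerrero and A. Rodr\'{\i}guez-Palacios, and it implies that almost transitive norm-unital Banach algebras, associative or not, are Hilbert spaces. It is enough to assume the condition to first order at one point of the sphere. The characterization is also stable: if products of norm at most $1+\epsilon$ are allowed, where $\epsilon$ is small, then the Banach-Mazur distance to a Hilbert space is $1+O(\epsilon)$, independently of the dimension.
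\end{abstract}

\maketitle

\section{Introduction}
The problem treated here belongs to the circle of questions around the \textit{Banach-Mazur rotation problem}, which asks whether a separable Banach space must be a Hilbert space if its isometries act transitively on the unit sphere (see \cite{Ba} and the surveys \cite{BR,CFR}). Let $\X\neq\{0\}$ be a real Banach space with unit sphere $\Sp_{\X}$, and let $\G_{\X}$ be its group of surjective linear isometries. The space is called \emph{almost transitive} if the orbit $\G_{\X}(e)$ is dense in $\Sp_{\X}$ for each $e\in\Sp_{\X}$.

By a \emph{product} on $\X$ we mean a bounded bilinear map $p\colon\X\times\X\rightarrow\X$. Associativity is not required. Given $e\in\Sp_{\X}$, a product is \emph{$e$-admissible} if $p(e,x)=p(x,e)=x$ for all $x\in\X$. We call $e$ a \emph{unital point} if there is an $e$-admissible product of norm one, that is, if $\X$ can be made into a norm-unital non-associative Banach algebra with identity $e$. All points on the sphere of a Hilbert space are unital. In the opposite direction, each of the following conditions is known to force $\X$ to be a Hilbert space:
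\begin{enumerate}
\item[(A)] The norm of $\X$ is smooth at some unital point (see \cite{St,Ro} and \cite{CR}).
\item[(B)] $\X$ is separable and each $e\in\Sp_{\X}$ is a unital point (see \cite[Section 4]{BR}).
\end{enumerate}

Here (B) reduces to (A), because separable spaces have smooth points. Section 4 of the survey \cite{BR} by Becerra Guerrero and Rodr\'{\i}guez-Palacios is devoted to the conjecture that separability is superfluous, in other words, that the following question has a positive answer:
\begin{flushleft}
($\mathbf{Q}_{1}$)\ \textit{If each $e\in\Sp_{\X}$ is a unital point, must $\X$ be a Hilbert space?}
\end{flushleft}
The conjecture is reformulated there in terms of transitivity:
\begin{flushleft}
($\mathbf{Q}_{2}$)\ \textit{If $\X$ is almost transitive and has a unital point, must $\X$ be a Hilbert space?}
\end{flushleft}
We are not aware of an earlier answer to these questions. The obstacle to using (A) is that a non-separable space may have no smooth points. Passing to a separable subspace does not help directly, since this leaves only a dense set of unital points, and such a set might avoid the smooth ones.

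Both questions have an \emph{affirmative} answer (Theorem \ref{th:main}). The proof is short and does not involve smoothness. The classical derivation of Ptolemy's inequality from the multiplication of complex numbers works for any commutative product, provided that the identity element points along a diagonal of the quadrilateral. By a theorem of Schoenberg \cite{Sc}, Ptolemy's inequality characterizes inner product spaces.

Most of the paper is concerned with two stronger statements. They are expressed by means of the multiplicative index of \cite{BR} and its supremum,
\[
m(\X,e)=\inf\{\|p\|\ |\ p\ \text{is an $e$-admissible product}\},\qquad M(\X)=\sup_{e\in\Sp_{\X}}m(\X,e).
\]
Write $d(\X)\in[1,\infty]$ for the Banach-Mazur distance from $\X$ to the class of Hilbert spaces. The first statement (Theorems \ref{th:iso} and \ref{th:stable}) reads as follows:\\
\textit{If $M(\X)<(4/3)^{1/8}$, then $\X$ is isomorphic to a Hilbert space. If $M(\X)<1+10^{-4}$, then}
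\[
\sqrt{M(\X)}\leq d(\X)\leq 1+1200\,(M(\X)-1).
\]
Approximate forms of Ptolemy's inequality or of the parallelogram law do not have such a consequence, as the spaces $\ell^{r}$ with $r$ close to $2$ show. The additional ingredient is that an admissible product supplies a quadratic form on a whole hyperplane.

The second statement (Theorem \ref{th:local}) is local. In a space which is not a Hilbert space, the function $m(\X,\cdot)$ increases at least linearly, along a suitable plane, from each point where it equals $1$. In particular, the unital points of such a space form a nowhere dense subset of the sphere.

The lemmas on products and on $2$-dimensional spaces are collected in section 2. Questions ($\mathbf{Q}_{1}$) and ($\mathbf{Q}_{2}$) are answered in section 3. Section 4 contains the local theorem, and section 5 contains the isomorphic results together with an example which limits their improvement.

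\subsection{Preliminaries}
Scalars are real, except in Remark \ref{rem:complex}. A \emph{support functional} of $e\in\Sp_{\X}$ is a functional $\phi\in\Sp_{\X^{\ast}}$ with $\phi(e)=1$. Given such a functional, the formula
\begin{equation}\label{eq:trivial}
p(x,y)=\phi(x)y+\phi(y)x-\phi(x)\phi(y)e
\end{equation}
defines an $e$-admissible product. Hence $1\leq m(\X,e)\leq 3$.

If $p$ is $e$-admissible, then so is $(x,y)\mapsto\frac{1}{2}(p(x,y)+p(y,x))$, and its norm is at most $\|p\|$. Thus commutative products suffice in the definition of $m(\X,e)$. Once a commutative product is fixed, we write $xy=p(x,y)$ and $x^{2}=p(x,x)$.

Suppose that $e,e'\in\Sp_{\X}$ and that $T$ is an automorphism of $\X$ with $Te=e'$. If $p$ is $e$-admissible, then $(x,y)\mapsto Tp(T^{-1}x,T^{-1}y)$ is $e'$-admissible. Therefore
\begin{equation}\label{eq:transport}
m(\X,e')\leq\|T\|\,\|T^{-1}\|^{2}\,m(\X,e).
\end{equation}
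It follows that $m(\X,\cdot)$ is constant on the orbits of $\G_{\X}$. It is also continuous on $\Sp_{\X}$. Indeed, for a support functional $\phi$ of $e$ the operator $Tx=x+\phi(x)(e'-e)$ maps $e$ to $e'$ and satisfies $\|T-\I\|=\|e'-e\|$, where $\I$ is the identity operator.

The \emph{von Neumann-Jordan constant} $J(\X)$ is the least number $J$ such that
\begin{equation}\label{eq:NJ}
\|x+y\|^{2}+\|x-y\|^{2}\leq 2J\,(\|x\|^{2}+\|y\|^{2})\quad\text{for all}\ x,y\in\X.
\end{equation}
Applying \eqref{eq:NJ} to $x+y$ and $x-y$ gives the reverse inequality with $2/J$ in place of $2J$. By \cite{JN}, $J(\X)=1$ exactly when $\X$ is a Hilbert space.

The product used in the next proof is well known, see \cite[Section 4]{BR}.
\begin{proposition}\label{prop:hilbert}
Each point on the unit sphere of a Hilbert space is unital. For any Banach space $\X$ we have $M(\X)\leq d(\X)^{2}$.
\end{proposition}
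\begin{proof}
Let $|\cdot|$ be a Hilbert norm, let $|e_{0}|=1$ and put
\[
p_{0}(x,y)=\langle x,e_{0}\rangle y+\langle y,e_{0}\rangle x-\langle x,y\rangle e_{0}.
\]
This product is $e_{0}$-admissible. For $x=\alpha e_{0}+u$ and $y=\beta e_{0}+v$ with $u,v\perp e_{0}$ we get
\begin{align*}
|p_{0}(x,y)|^{2}&=(\alpha\beta-\langle u,v\rangle)^{2}+|\alpha v+\beta u|^{2}\\
&=\alpha^{2}\beta^{2}+\langle u,v\rangle^{2}+\alpha^{2}|v|^{2}+\beta^{2}|u|^{2}\leq|x|^{2}|y|^{2}.
\end{align*}
Now suppose that $|\cdot|\leq\|\cdot\|\leq\lambda|\cdot|$ on $\X$. For $e\in\Sp_{\X}$ take $e_{0}=e/|e|$. The product $p_{0}/|e|$ is $e$-admissible, and its norm with respect to $\|\cdot\|$ is at most $\lambda/|e|\leq\lambda^{2}$.
\end{proof}

\section{Machinery}
Our first lemma converts the existence of products into an inequality which involves only the norm.
\begin{lemma}\label{lm:ptolemy}
For all $a,b,c,d\in\X$ we have
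\begin{equation}\label{eq:ptolemy}
\|a-c\|\,\|b-d\|\leq M(\X)\big(\|a-b\|\,\|c-d\|+\|a-d\|\,\|b-c\|\big).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $a\neq c$. Put $e=(a-c)/\|a-c\|$ and let $p$ be a commutative $e$-admissible product. Then
\[
(a-c)(b-d)=(a-b)(c-d)+(a-d)(b-c),
\]
since both sides expand to $ab-ad-bc+cd$. The left hand side equals $\|a-c\|(b-d)$, because $e$ is the identity element. Taking norms gives \eqref{eq:ptolemy} with $\|p\|$ in place of $M(\X)$. It remains to let $\|p\|$ tend to $m(\X,e)\leq M(\X)$.
\end{proof}

Next we need a quantitative form of Schoenberg's theorem. The alternation of contact points used in the proof is a classical property of extremal ellipses, cf.\ \cite{Be}.
\begin{lemma}\label{lm:planes}
Each $2$-dimensional subspace $E\subset\X$ satisfies $d(E)\leq M(\X)$. Consequently $J(\X)\leq M(\X)^{2}$.
\end{lemma}
\begin{proof}
Put $\lambda=d(E)$ and assume, as we may, that $\lambda>1$. By compactness there is a Euclidean norm on $E$ such that $|\cdot|\leq\|\cdot\|\leq\lambda|\cdot|$. The lines of $E$ through the origin form a topological circle. Let $\mathcal{U}$ be the set of lines on which $\|\cdot\|=\lambda|\cdot|$, and let $\mathcal{V}$ be the set of lines on which $\|\cdot\|=|\cdot|$. These sets are closed and disjoint, and they are non-empty by the minimality of $\lambda$.

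We claim that $\mathcal{V}$ meets two different components of the complement of $\mathcal{U}$. Otherwise there is a closed arc which is disjoint from $\mathcal{U}$ and contains $\mathcal{V}$ in its interior. Multiply two linear functionals whose kernels are the endpoints of this arc. With a suitable sign this gives a quadratic form $q$ which is negative on the lines of $\mathcal{V}$ and positive on the lines of $\mathcal{U}$, the origin excepted. For small $s>0$ the Euclidean norm $|x|_{s}=(|x|^{2}+sq(x))^{1/2}$ satisfies
\[
|x|_{s}<\|x\|<\lambda|x|_{s}\quad\text{whenever}\ |x|=1.
\]
Indeed, the first inequality holds near $\mathcal{V}$ because $q<0$ there, and it holds elsewhere by compactness. The second one is obtained in the same way from $\mathcal{U}$. Thus $d(E)<\lambda$, and this contradiction proves the claim.

By the claim there are distinct lines $U_{1},V_{1},U_{2},V_{2}$, in this cyclic order, with $U_{i}\in\mathcal{U}$ and $V_{i}\in\mathcal{V}$. Write a non-zero vector of $U_{1}$ as $a-c$, where $a\in V_{1}$ and $c\in V_{2}$. The two open arcs between $V_{1}$ and $V_{2}$ consist of the lines spanned by $\alpha a+\gamma c$ with $\alpha\gamma<0$ and with $\alpha\gamma>0$, respectively. Since $U_{1}$ lies on the first arc, $U_{2}$ lies on the second one. Hence $U_{2}$ crosses the open segment from $a$ to $c$.

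Let $z\neq 0$ be the second point where $U_{2}$ meets the Euclidean circle through $a$, $0$ and $c$. The chords $[a,c]$ and $[0,z]$ cross, so Ptolemy's theorem on cyclic quadrilaterals gives
\[
|a-c|\,|z|=|a|\,|c-z|+|a-z|\,|c|.
\]
We apply Lemma \ref{lm:ptolemy} to the points $a,0,c,z$. Since $\|a\|=|a|$ and $\|c\|=|c|$, we obtain
\begin{align*}
\lambda^{2}|a-c|\,|z|&=\|a-c\|\,\|z\|\leq M(\X)\big(\|a\|\,\|c-z\|+\|a-z\|\,\|c\|\big)\\
&\leq M(\X)\lambda\big(|a|\,|c-z|+|a-z|\,|c|\big)=M(\X)\lambda\,|a-c|\,|z|.
\end{align*}
Therefore $\lambda\leq M(\X)$. Finally, the parallelogram law for $|\cdot|$ shows that \eqref{eq:NJ} holds on $E$ with $J=\lambda^{2}$.
\end{proof}

The following estimate will be used to join quadratic forms defined on different subspaces.
\begin{lemma}\label{lm:three}
For $x,y,z\in\X$ put
\begin{align*}
F(x,y,z)={}&\|x+y+z\|^{2}-\|x+y\|^{2}-\|x+z\|^{2}-\|y+z\|^{2}\\
&+\|x\|^{2}+\|y\|^{2}+\|z\|^{2}.
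\end{align*}
Then $|F(x,y,z)|\leq 5(J(\X)-1)(\|x\|+\|y\|+\|z\|)^{2}$.
\end{lemma}
\begin{proof}
Let $\Delta(a,b)=\|a+b\|^{2}+\|a-b\|^{2}-2\|a\|^{2}-2\|b\|^{2}$. By \eqref{eq:NJ} and its reverse we have $|\Delta(a,b)|\leq 2(J(\X)-1)(\|a\|^{2}+\|b\|^{2})$. Expanding the terms shows that
\[
2F(x,y,z)=\Delta(x+y,z)+\Delta(x+z,y)-\Delta(x,y-z)-2\Delta(y,z).
\]
Each pair $(a,b)$ occurring here satisfies $\|a\|^{2}+\|b\|^{2}\leq(\|x\|+\|y\|+\|z\|)^{2}$.
\end{proof}

The last two lemmas concern a single point $e$. The first of them says that vectors orthogonal to $e$ behave roughly like imaginary numbers under squaring.
\begin{lemma}\label{lm:square}
Let $e\in\Sp_{\X}$, let $p$ be a commutative $e$-admissible product and put $\theta=J(\X)^{3}\|p\|^{2}$. If $\|e+u\|=\|e-u\|$ and $t=\|u\|$, then
\[
\|e+u^{2}\|^{2}\leq\theta(1+t^{2})^{2}-4t^{2}.
\]
\end{lemma}
\begin{proof}
Write $J=J(\X)$. By \eqref{eq:NJ} we have $\|e\pm u\|^{2}\leq J(1+t^{2})$. Thus the vectors $a=(e+u)^{2}$ and $b=(e-u)^{2}$ have norm at most $\|p\|J(1+t^{2})$. Moreover, $a+b=2(e+u^{2})$ and $a-b=4u$. Another application of \eqref{eq:NJ} yields
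\[
4\|e+u^{2}\|^{2}+16t^{2}\leq 2J(\|a\|^{2}+\|b\|^{2})\leq 4\theta(1+t^{2})^{2}.\qedhere
\]
\end{proof}

The second one carries information about the norm from a small scale to a large one. It is a discrete form of the exponential estimates from the theory of numerical ranges, see \cite{CR}.
\begin{lemma}\label{lm:power}
Let $e,v\in\Sp_{\X}$, $h>0$ and $n\in\N$. Put $t=nh$ and $m=m(\X,e)$. Then
\[
\|e+tv\|\leq(m\|e+hv\|)^{n}+\exp(mt)-1-mt.
\]
\end{lemma}
\begin{proof}
Let $p$ be $e$-admissible and put $L=p(v,\cdot)$. Then $\|L\|\leq\|p\|$ and $Le=v$. Since $\I+hL=p(e+hv,\cdot)$, we also have $\|\I+hL\|\leq\|p\|\,\|e+hv\|$. In the expansion
\[
(\I+hL)^{n}e=e+tv+\sum_{k=2}^{n}\binom{n}{k}h^{k}L^{k}e
\]
the term with index $k$ has norm at most $(\|p\|t)^{k}/k!$. This gives the inequality with $\|p\|$ in place of $m$, and we let $\|p\|$ tend to $m$.
\end{proof}

\section{Unital points and transitivity}
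We can now answer ($\mathbf{Q}_{1}$) and ($\mathbf{Q}_{2}$). The proof also covers \emph{asymptotically transitive} spaces in the sense of \cite{Ta}. This means that for all $e,e'\in\Sp_{\X}$ and $\epsilon>0$ there is an automorphism $T$ of $\X$ with $Te=e'$ and $\|T\|,\|T^{-1}\|\leq 1+\epsilon$. Other characterizations of Hilbert spaces within this class were recently given in \cite{Wu}.

\begin{theorem}\label{th:main}
For a Banach space $\X$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\X$ is a Hilbert space.
\item[(ii)] Each $e\in\Sp_{\X}$ is a unital point.
\item[(iii)] $m(\X,e)=1$ for all $e$ in a dense subset of $\Sp_{\X}$.
\item[(iv)] $\X$ is almost transitive or asymptotically transitive, and $m(\X,e)=1$ for some $e\in\Sp_{\X}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:hilbert}, (i) implies (ii) and (iv). Clearly (ii) implies (iii), and (iv) implies (iii) by \eqref{eq:transport}. If (iii) holds, then $M(\X)=1$ by the continuity of $m(\X,\cdot)$. Lemma \ref{lm:planes} gives $J(\X)=1$, which is (i).
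\end{proof}

Norm-unital algebras with an inner product norm have been understood since the work of Ingelstam \cite{In}, Strzelecki \cite{St} and Rodr\'{\i}guez-Palacios \cite{Ro}. Thus their results apply to all almost transitive norm-unital algebras. We record the basic identity.
\begin{corollary}
Let $\X$ be a real Banach algebra, not necessarily associative, with an identity element $e$ of norm one. If $\X$ is almost transitive, then it is a Hilbert space, and $x^{2}=2\langle x,e\rangle x-\|x\|^{2}e$ for all $x\in\X$.
\end{corollary}
\begin{proof}
The first claim is contained in Theorem \ref{th:main}. Symmetrizing the product does not change squares. Hence Lemma \ref{lm:square} with $\theta=t=1$ gives $u^{2}=-e$ for each $u\in\Sp_{\X}$ orthogonal to $e$. Now write $x=\alpha e+\beta u$ and expand.
\end{proof}

The density in condition (iii) cannot be weakened to density of the convex hull in the unit ball.
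\begin{example}\label{ex:linfty}
The real space $L^{\infty}(0,1)$ is convex-transitive, that is, the convex hull of the orbit of each norm-one vector is dense in the unit ball (see \cite{Rol}). Each function $e$ with $|e|=1$ almost everywhere is a unital point, as the pointwise product $p(x,y)=exy$ shows.
\end{example}

\section{Interlude: The index near a unital point}
The unital points exhibited in Example \ref{ex:linfty} are far from each other. This need not be so in general, since for instance all unitary elements of a unital $C^{\ast}$-algebra are unital points. However, only in a Hilbert space can unital points accumulate at $e$ within every plane through $e$. The same is true for points which are unital up to an error of smaller order than their distance from $e$.

\begin{theorem}\label{th:local}
Let $\dim(\X)\geq 2$ and $e\in\Sp_{\X}$. Assume that each $2$-dimensional subspace $E$ containing $e$ satisfies
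\begin{equation}\label{eq:flat}
\liminf_{e'\rightarrow e,\ e'\in\Sp_{E}\setminus\{e\}}\ \frac{m(\X,e')-1}{\|e'-e\|}=0.
\end{equation}
Then $\X$ is a Hilbert space.
\end{theorem}
\begin{proof}
By continuity $m(\X,e)=1$. Fix a support functional $\phi$ of $e$. We first prove that
\begin{equation}\label{eq:smooth}
\|e+x\|\leq 1+\|x\|^{2}\quad\text{for all}\ x\in\Ker(\phi)\ \text{with}\ \|x\|\leq 1.
\end{equation}

Let $x\neq 0$ be such a vector and let $E$ be spanned by $e$ and $x$. By \eqref{eq:flat} there are points $e_{k}=e+r_{k}v_{k}\in\Sp_{E}$, where $v_{k}\in\Sp_{E}$ and $0<r_{k}\rightarrow 0$, such that $m(\X,e_{k})=1+o(r_{k})$. After passing to a subsequence we have $v_{k}\rightarrow v\in\Sp_{E}$.

The convex function $g(s)=\|e+sv\|$ satisfies $g(0)=1$ and $g(r_{k})=1+o(r_{k})$. Hence its right derivative at $0$ vanishes, and so $g(2r_{k})=1+o(r_{k})$. The vectors $e_{k}+r_{k}v$ and $e_{k}-r_{k}v$ are within distance $o(r_{k})$ of $e+2r_{k}v$ and $e$, respectively. Therefore
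\[
m(\X,e_{k})\,\|e_{k}\pm r_{k}v\|=1+o(r_{k}).
\]
Fix $0<t\leq 1$ and apply Lemma \ref{lm:power} to $e_{k}$ and $\pm v$, with $h=r_{k}$ and $n=\lfloor t/r_{k}\rfloor$. Letting $k\rightarrow\infty$ we get
\[
\|e\pm tv\|\leq 1+(\exp(t)-1-t)\leq 1+t^{2}.
\]
This gives $|\phi(v)|\leq t$ for all such $t$, so that $\phi(v)=0$. Thus $x=\pm\|x\|v$, and \eqref{eq:smooth} follows.

Next let $\Y$ be the ultrapower of $\X$ along a free ultrafilter on $\N$, and regard $\X$ as a subspace of $\Y$. A sequence of $e$-admissible products on $\X$ with norms tending to $1$ induces an $e$-admissible product $p$ of norm one on $\Y$. We denote the canonical extension of $\phi$ to $\Y$ again by $\phi$. Each vector in the unit ball of its kernel is represented by a sequence from the unit ball of $\Ker(\phi)\cap\X$. Hence \eqref{eq:smooth} holds in $\Y$ as well. At this point one could quote (A), but we give a direct reduction to Theorem \ref{th:main}.

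For $x\in\Y$ with $\phi(x)=0$ and $\|x\|\leq 1$ put $L_{x}=p(x,\cdot)$. Then
\[
\|\I\pm L_{x}/n\|\leq\|e\pm x/n\|\leq 1+n^{-2}\quad\text{for}\ n\in\N.
\]
So the mutually inverse operators $\exp(\pm L_{x})=\lim_{n}(\I\pm L_{x}/n)^{n}$ are contractions, which means that $\exp(L_{x})\in\G_{\Y}$. Since $L_{x}e=x$ and $\|L_{x}\|\leq\|x\|$, the exponential series gives
\begin{equation}\label{eq:exp}
\|\exp(L_{x})e-e-x\|\leq\|x\|^{2}.
\end{equation}

Suppose that $y\in\Sp_{\Y}$ and $r=\|y-e\|\leq\frac{1}{4}$. Put $\alpha=\phi(y)\in[1-r,1]$ and $x=y-\alpha e$. Then $\phi(x)=0$ and $\|x\|\leq 2r\leq\alpha$. By \eqref{eq:smooth},
\[
1=\alpha\|e+x/\alpha\|\leq\alpha+2\|x\|^{2}.
\]
Together with \eqref{eq:exp} this yields
\[
\|y-\exp(L_{x})e\|\leq(1-\alpha)+\|x\|^{2}\leq 3\|x\|^{2}\leq 12r^{2}.
\]

The function $\rho(y)=\dist(y,\G_{\Y}(e))$ on $\Sp_{\Y}$ is continuous and invariant under $\G_{\Y}$. If $\rho(y)<\frac{1}{4}$, we may apply the last estimate to points $Ty$, where $T\in\G_{\Y}$ and $\|Ty-e\|$ is arbitrarily close to $\rho(y)$. This gives $\rho(y)\leq 12\rho(y)^{2}$. Consequently $\rho$ takes no value in $(0,\frac{1}{12})$. Since $\Sp_{\Y}$ is connected and $\rho(e)=0$, the function $\rho$ vanishes identically. Thus the unital points are dense in $\Sp_{\Y}$. By Theorem \ref{th:main}, $\Y$ is a Hilbert space, and so is its subspace $\X$.
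\end{proof}

\begin{corollary}
If $\X$ is not a Hilbert space, then $\{e\in\Sp_{\X}|\ m(\X,e)=1\}$ is closed and nowhere dense in $\Sp_{\X}$.
\end{corollary}
\begin{proof}
The set is closed by continuity, and an interior point would satisfy \eqref{eq:flat} for every $E$.
\end{proof}

\section{The isomorphic case}
We turn to products whose norm is slightly larger than one. When the parallelogram law nearly holds, one such product is enough to determine the isomorphic type of the space.

\begin{theorem}\label{th:iso}
Suppose that some $e\in\Sp_{\X}$ satisfies
\[
J(\X)^{3}\,m(\X,e)^{2}<\frac{4}{3}.
\]
Then $\X$ is isomorphic to a Hilbert space. In particular, this is the case whenever $M(\X)<(4/3)^{1/8}=1.036\ldots$
\end{theorem}
\begin{proof}
Choose a commutative $e$-admissible product $p$ with $\theta=J(\X)^{3}\|p\|^{2}<\frac{4}{3}$, and put
\[
\gamma=1-\sqrt{\tfrac{9}{4}\theta-2}>0.
\]
Let $\phi$ be a support functional of $e$. On $\Ker(\phi)$ we consider the quadratic form
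\[
q(x)=-\phi(x^{2}).
\]
Clearly $q(x)\leq\|p\|\,\|x\|^{2}$.

To bound $q$ from below, fix $x\in\Ker(\phi)\setminus\{0\}$ and let $E$ be spanned by $e$ and $x$. The function $u\mapsto\|e+u\|-\|e-u\|$ is odd and continuous on the connected set $\{u\in E|\ \|u\|^{2}=\frac{1}{2}\}$. Hence there is $u\in E$ such that
\begin{equation}\label{eq:u}
\|e+u\|=\|e-u\|\quad\text{and}\quad\|u\|^{2}=\tfrac{1}{2}.
\end{equation}
This vector is not a multiple of $e$. Thus, after multiplying $x$ by a non-zero scalar, we may assume that $x=u-se$, where $s=\phi(u)$. Lemma \ref{lm:square} gives $\|e+u^{2}\|\leq 1-\gamma$. Since $x^{2}=u^{2}-2su+s^{2}e$, we get
\begin{equation}\label{eq:lower}
q(x)=-\phi(u^{2})+s^{2}=1-\phi(e+u^{2})+s^{2}\geq\gamma+s^{2}.
\end{equation}
On the other hand, $\|x\|^{2}\leq 4\|u\|^{2}=2$. By homogeneity we conclude that
\[
\tfrac{\gamma}{2}\|x\|^{2}\leq q(x)\leq\|p\|\,\|x\|^{2}\quad\text{for all}\ x\in\Ker(\phi).
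\]
So the hyperplane $\Ker(\phi)$ is isomorphic to a Hilbert space, and hence so is $\X$. The last claim follows from Lemma \ref{lm:planes}, which gives $J(\X)^{3}m(\X,e)^{2}\leq M(\X)^{8}$.
\end{proof}

The form $q$ above is accurate on a hyperplane. To obtain an estimate of the correct order on the whole space, we use two different identity elements and join the resulting forms.

\begin{theorem}\label{th:stable}
If $M(\X)<1+10^{-4}$, then
\[
\sqrt{M(\X)}\leq d(\X)\leq 1+1200\,(M(\X)-1).
\]
\end{theorem}
\begin{proof}
The left inequality is Proposition \ref{prop:hilbert}. For the right one we may assume that $\dim(\X)\geq 2$. Fix $K=1+\epsilon>M(\X)$ with $\epsilon\leq 10^{-4}$. By Lemma \ref{lm:planes} we have $J(\X)\leq K^{2}$, and each $2$-dimensional subspace $E$ carries a Euclidean norm with $|\cdot|\leq\|\cdot\|\leq K|\cdot|$. In particular,
\begin{equation}\label{eq:plane}
0\leq\|y\|^{2}-|y|^{2}\leq(1-K^{-2})\|y\|^{2}\leq 2\epsilon\|y\|^{2}\quad\text{for}\ y\in E.
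\end{equation}

\textit{Claim:} If $\phi$ is a support functional of some $e\in\Sp_{\X}$, then there is a quadratic form $q$ on $\Ker(\phi)$ such that
\begin{equation}\label{eq:claim}
\big|q(x)-\|x\|^{2}\big|\leq 41\epsilon\|x\|^{2}\quad\text{for}\ x\in\Ker(\phi).
\end{equation}

Indeed, take a commutative $e$-admissible product with $\|p\|\leq K$ and keep the notation of the previous proof. Then $\theta\leq K^{8}\leq 1+8.01\epsilon$ and $q(x)\leq(1+\epsilon)\|x\|^{2}$. Moreover,
\[
\gamma=1-\sqrt{\tfrac{1}{4}+\tfrac{9}{4}(\theta-1)}\geq\tfrac{1}{2}-\tfrac{9}{4}(\theta-1)\geq\tfrac{1}{2}(1-37\epsilon).
\]
As before it suffices to consider $x=u-se$, where $u$ satisfies \eqref{eq:u} and $s=\phi(u)$. By \eqref{eq:lower},
\begin{equation}\label{eq:q37}
q(x)\geq(1-37\epsilon)(\tfrac{1}{2}+s^{2}).
\end{equation}
We estimate $\|x\|$ by using the Euclidean norm of the plane spanned by $e$ and $u$. The common value $R=\|e\pm u\|^{2}$ is at most $\frac{3}{2}K^{2}$ by \eqref{eq:NJ}. According to \eqref{eq:plane}, both numbers $|e\pm u|^{2}$ lie between $(1-2\epsilon)R$ and $R$. Their difference is $4\langle e,u\rangle$, so that $|\langle e,u\rangle|\leq\frac{1}{2}\epsilon R\leq 0.76\epsilon$. Since $2|s|\leq\sqrt{2}(\frac{1}{2}+s^{2})$, we obtain
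\begin{align*}
\|x\|^{2}&\leq K^{2}\big(|u|^{2}+s^{2}|e|^{2}+2|s|\,|\langle e,u\rangle|\big)\\
&\leq K^{2}(1+1.1\epsilon)(\tfrac{1}{2}+s^{2})\leq(1+4\epsilon)(\tfrac{1}{2}+s^{2}).
\end{align*}
Combined with \eqref{eq:q37} this gives $q(x)\geq(1-41\epsilon)\|x\|^{2}$, and the claim follows.

Choose an Auerbach basis $e_{1},e_{2}$ of some $2$-dimensional subspace $E$, and extend its coordinate functionals by the Hahn-Banach theorem. Thus $e_{i}\in\Sp_{\X}$, $\phi_{i}\in\Sp_{\X^{\ast}}$ and $\phi_{i}(e_{j})=\delta_{ij}$. Let $q_{i}$ be the form on $\Ker(\phi_{i})$ provided by the claim, and let $|\cdot|$ be a Euclidean norm on $E$ as in \eqref{eq:plane}. For $y\in\X$ write
\[
y_{1}=\phi_{1}(y)e_{1},\qquad y_{2}=\phi_{2}(y)e_{2},\qquad z=y-y_{1}-y_{2}.
\]
These vectors depend linearly on $y$. Also $z+y_{1}\in\Ker(\phi_{2})$, while $z$ and $z+y_{2}$ belong to $\Ker(\phi_{1})$. Hence
\[
Q(y)=q_{2}(z+y_{1})+q_{1}(z+y_{2})+|y_{1}+y_{2}|^{2}-q_{1}(z)-\phi_{1}(y)^{2}-\phi_{2}(y)^{2}
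\]
defines a quadratic form on $\X$.

Let $\|y\|=1$. Then $\|y_{1}\|,\|y_{2}\|\leq 1$ and $\|z\|\leq 3$, and each of the vectors $z+y_{1}$, $z+y_{2}$ and $y_{1}+y_{2}$ has norm at most $2$. Replacing each term of $Q(y)$ by the corresponding squared norm produces $\|y\|^{2}-F(z,y_{1},y_{2})$. Therefore \eqref{eq:plane}, \eqref{eq:claim} and Lemma \ref{lm:three} give
\[
|Q(y)-1|\leq 41\epsilon(4+4+9)+8\epsilon+125(K^{2}-1)\leq 1000\epsilon.
\]
Since $1000\epsilon\leq\frac{1}{10}$, the function $\sqrt{Q}$ is an equivalent Hilbert norm on $\X$, and
\[
d(\X)\leq\Big(\frac{1+1000\epsilon}{1-1000\epsilon}\Big)^{1/2}\leq\frac{1}{1-1000\epsilon}\leq 1+1200\epsilon.
\]
We finish by letting $K$ decrease to $M(\X)$.
\end{proof}

The numerical constants in Theorem \ref{th:stable} have not been optimized. By contrast, the constant $\frac{4}{3}$ in Theorem \ref{th:iso} is the best possible.
\begin{example}\label{ex:lr}
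Although $M(\ell^{2})=1$, we have
\[
\lim_{r\rightarrow 2,\ r\neq 2}M(\ell^{r})=\frac{2}{\sqrt{3}}.
\]
\end{example}
To see this, first consider the product \eqref{eq:trivial} on a Hilbert space, where $\phi=\langle\cdot,e\rangle$. Let $x,y$ have norm one, and write $|\phi(x)|=\cos\alpha$ and $|\phi(y)|=\cos\beta$ with $\alpha,\beta\in[0,\frac{\pi}{2}]$. Put $c=\cos^{2}\frac{\alpha+\beta}{2}$. Splitting $p(x,y)$ into its components along $e$ and orthogonal to $e$, we get
\begin{equation}\label{eq:43}
\|p(x,y)\|^{2}\leq\cos^{2}\alpha\cos^{2}\beta+\sin^{2}(\alpha+\beta)\leq c^{2}+4c(1-c)\leq\tfrac{4}{3}.
\end{equation}

By \cite{Cl} we have $J(\ell^{r})\rightarrow 1$ as $r\rightarrow 2$. Thus, if $r_{n}\rightarrow 2$, then each ultraproduct of the spaces $\ell^{r_{n}}$ along a free ultrafilter is a Hilbert space. Any sequence of products of the form \eqref{eq:trivial} on these spaces induces a product of the same form on the ultraproduct, and its norm is the limit of their norms along the ultrafilter. Hence \eqref{eq:43} shows that $\limsup_{r\rightarrow 2}M(\ell^{r})\leq 2/\sqrt{3}$. The opposite estimate follows from Theorem \ref{th:iso}, because $\ell^{r}$ is not isomorphic to a Hilbert space for $r\neq 2$.

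\begin{remark}\label{rem:complex}
Let $\X$ be a complex Banach space with a complex-bilinear $e$-admissible product $p$ such that $J(\X)^{3}\|p\|^{2}<\frac{4}{3}$. Then $\X$ is $1$-dimensional. Indeed, symmetrize $p$ and run the proof of Theorem \ref{th:iso} with $\phi=\mathrm{Re}\,\psi$, where $\psi$ is a complex support functional of $e$. The form $q$ is positive definite on $\Ker(\psi)$ and satisfies $q(ix)=-q(x)$ there, so that $\Ker(\psi)=\{0\}$. The constant is again optimal, since \eqref{eq:43} also holds in complex Hilbert spaces. For inner product norms, results of this kind go back to Ingelstam \cite{In}.
\end{remark}

According to Theorem \ref{th:iso} and Example \ref{ex:lr}, the infimum of $M(\X)$ over the spaces which are not isomorphic to a Hilbert space lies between $(4/3)^{1/8}$ and $(4/3)^{1/2}$. We do not know its exact value.

\end{document}
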